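# A short proof of the classification of Assouad spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rutar characterised the functions $\varphi$ that are Assouad spectra of subsets of $\mathbb R^d$, and Orgoványi and Rutar later gave a second proof. We give a short, self-contained proof. The set is defined by a closed formula: on a sparse sequence of blocks, a binary digit is free exactly when the integer part of a rescaled copy of $(\theta-1)\varphi(\theta)$ jumps, and all other digits are zero. Its spectrum is computed by one telescoping sum.

## 1. Introduction

Let $N_r(E)$ be the least number of open balls of radius $r$ needed to cover $E$. The *Assouad spectrum* of a non-empty set $F\subset\mathbb R^d$, introduced by Fraser and Yu [4], is defined for $\theta\in(0,1)$ by

$$
\dim_{\mathrm A}^\theta F=\inf\Bigl\{s:\ \exists C>0\ \ \forall\,0<\delta\le1\ \ \forall z\in F,\quad N_{\delta^{1/\theta}}\bigl(F\cap B(z,\delta)\bigr)\le C\bigl(\delta/\delta^{1/\theta}\bigr)^s\Bigr\}.
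$$

For $S\subset\mathbb N=\{1,2,\dots\}$, define the compact set

$$
F_S=\Bigl\{\sum_{k\in S}2^{-k}a_k:\ a_k\in\{0,1\}^d\Bigr\}\subset[0,1]^d .
$$

**Theorem.** *Let $d\in\mathbb N$ and let $\varphi\colon(0,1)\to[0,d]$ be any function. The following are equivalent.*

**(a)** *There is a set $F\subset\mathbb R^d$ with $\dim_{\mathrm A}^\theta F=\varphi(\theta)$ for all $\theta\in(0,1)$.*

**(b)** *For all $0<\lambda<\theta<1$,*

$$
0\le(1-\lambda)\varphi(\lambda)-(1-\theta)\varphi(\theta)\le(\theta-\lambda)\,\varphi(\lambda/\theta).
$$

**(c)** *There is a non-decreasing $d$-Lipschitz function $g\colon(0,1]\to\mathbb R$ such that, for all $\theta\in(0,1)$,*

$$
\varphi(\theta)=\sup_{0<x\le1}\frac{g(x)-g(\theta x)}{x-\theta x}.
$$

*When these hold, the set in* (a) *can be taken to be a compact set of the form $F_S$.*

### Previous proofs

The equivalence (a)⇔(b) is the main theorem of Rutar [7, Theorem A]. The implication (a)⇒(b) is due to Fraser and Yu [4, Proposition 3.4], and we include the standard argument. The substance of the theorem is the converse, of which I know two proofs.

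**Rutar [7]** first derives regularity and endpoint properties of $\varphi$ from (b). He then passes to doubly logarithmic coordinates and concatenates two families of functions, using recursively chosen matching constants. After checking that the result satisfies certain differential inequalities, he converts it into a Moran set by a variant of a discretisation lemma of Banaji and Rutar [1]. A dimension formula for Moran sets and a case analysis finish the proof.

**Orgoványi and Rutar [6]** give a more conceptual proof by solving a more general problem. They show that every monotone, subadditive, $d$-Lipschitz function of two scales that vanishes on the diagonal is, up to a logarithmic error, the *two-scale branching function* of a compact set [6, Theorem A]. They then show that a normalised limit maps this class onto the class of functions $(1-\theta)\varphi(\theta)$ with $\varphi$ as in (b) [6, Theorem C]. The branching function of a uniformly branching set such as $F_S$ is additive up to a bounded error. Their realisation theorem therefore needs non-uniform sets, with matching upper and lower estimates at every pair of scales.

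### What is new

The contribution is the proof (b)⇒(c)⇒(a). The idea is to normalise each block of scales at its *fine* end, whereas [7] normalises at the coarse end. The branching profile of a block can then be the function $(x-1)\varphi(x)$ itself, and (b) is exactly the estimate this profile must satisfy.

Compared with [7], this removes the preliminary study of $\varphi$, the doubly logarithmic coordinates, the matching constants and the imported lemma. Compared with [6], it removes the realisation theorem for functions of two variables. We use a single set $F_S$, whose dyadic covering numbers are known exactly, and only one block enters any estimate.

I have not seen condition (c) stated before. Every non-decreasing $d$-Lipschitz $g$ is allowed in it, so it generates all Assouad spectra with no functional inequality to check.

The other ingredients are known. Rutar interprets (b) in terms of secant slopes in [7, §2.1], and his construction also alternates active and idle ranges of scales. The function $L$ below is a dyadic version of the two-scale branching function of [6]. Encoding a uniformly branching set by a Lipschitz function is standard; see [6] and its references. The sets $F_S$ are the classical sets defined by digit restrictions [2, 5], and Fraser and Yu [3] relate Assouad spectra to densities of sets of integers. No result from these sources is used below.

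## 2. Proof of the theorem

### The definition in terms of dyadic cubes

For real $u\ge0$, a *$u$-cube* is a half-open dyadic cube $2^{-\lfloor u\rfloor}(m+[0,1)^d)$, where $m\in\mathbb Z^d$. Given $F$ and $0\le u\le v$, let $2^{L(u,v)}$ be the largest number of $v$-cubes that meet $F$ and lie in a single $u$-cube. Note that $0\le L(u,v)\le dv$.

A ball of radius $2^{-u}$ meets at most $3^d$ of the $u$-cubes. Conversely, a $u$-cube splits into $(2d)^d$ equal subcubes of diameter less than $2^{-u}$, so its intersection with $F$ is covered by at most $(2d)^d$ balls of radius $2^{-u}$ centred in $F$. The same holds at level $v$. Hence

$$
(6d)^{-d}\,2^{L(u,v)}\le\sup_{z\in F}N_{2^{-v}}\bigl(F\cap B(z,2^{-u})\bigr)\le(6d)^d\,2^{L(u,v)}. \tag{1}
$$

Putting $\delta=2^{-\theta t}$, we see that $\dim_{\mathrm A}^\theta F$ is the infimum of those $s$ for which $L(\theta t,t)-s(1-\theta)t$ is bounded above on $t\ge0$. That is,

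$$
(1-\theta)\dim_{\mathrm A}^\theta F=\limsup_{t\to\infty}\frac{L(\theta t,t)}{t}. \tag{2}
$$

### (a) implies (b)

Since dyadic cubes are nested, for $0<\lambda<\theta<1$ we have

$$
L(\theta t,t)\le L(\lambda t,t)\le L(\theta t,t)+L(\lambda t,\theta t).
$$

Divide by $t$ and take upper limits. By (2),

$$
(1-\theta)\varphi(\theta)\le(1-\lambda)\varphi(\lambda)\le(1-\theta)\varphi(\theta)+\theta\Bigl(1-\frac\lambda\theta\Bigr)\varphi\Bigl(\frac\lambda\theta\Bigr),
$$

which is (b).

### (b) implies (c)

Put $g(x)=(x-1)\varphi(x)$ for $0<x<1$, and $g(1)=0$. Then

$$
0\le\frac{g(x)-g(y)}{x-y}\le\varphi\Bigl(\frac yx\Bigr)\qquad(0<y<x\le1). \tag{3}
$$

Indeed, for $x<1$ this is (b), and for $x=1$ the quotient equals $\varphi(y)$. As $\varphi\le d$, the function $g$ is non-decreasing and $d$-Lipschitz. Taking $y=\theta x$ gives (c), with the supremum attained at $x=1$.

### (c) implies (a)

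**The set.** For even $n\ge2$, call $I_n=[(n-1)!,\,n!]$ a *block*. The function

$$
g_n(u)=\frac{n!}{d}\,g\Bigl(\frac{u}{n!}\Bigr)
$$

is non-decreasing and $1$-Lipschitz on $I_n$. Let $F=F_S$, where

$$
S=\bigcup_{n\text{ even}}\Bigl\{k\in\mathbb N:\ (n-1)!<k\le n!,\ \ \lfloor g_n(k)\rfloor>\lfloor g_n(k-1)\rfloor\Bigr\}.
$$

**Counting cubes.** The set $S$ omits infinitely many positive integers, so none of the binary expansions defining $F$ ends in an infinite string of ones. Thus two points of $F$ lie in the same $v$-cube exactly when their digits $a_k$ agree for all $k\le v$. Each position in $S$ offers $2^d$ choices, so

$$
L(u,v)=d\cdot\#\bigl(S\cap(u,v]\bigr). \tag{4}
$$

Each difference $\lfloor g_n(k)\rfloor-\lfloor g_n(k-1)\rfloor$ is $0$ or $1$. For $u\le v$ in $I_n$, the count therefore telescopes:

$$
\#\bigl(S\cap(u,v]\bigr)=\bigl\lfloor g_n(\lfloor v\rfloor)\bigr\rfloor-\bigl\lfloor g_n(\lfloor u\rfloor)\bigr\rfloor .
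$$

Since $0\le g_n(w)-\lfloor g_n(\lfloor w\rfloor)\rfloor\le2$ for every $w\in I_n$, it follows that

$$
\Bigl|\,L(u,v)-n!\bigl(g(v/n!)-g(u/n!)\bigr)\Bigr|\le2d\qquad(u\le v\text{ in }I_n). \tag{5}
$$

Now fix $\theta\in(0,1)$.

**Lower bound.** Fix $x\in(0,1]$ and let $t=x\cdot n!$, where $n\ge1/(\theta x)$ is even. Then $[\theta t,t]\subset I_n$, so (5) gives

$$
\frac{L(\theta t,t)}{t}\ge\frac{g(x)-g(\theta x)}{x}-\frac{2d}{t}.
$$

Let $n\to\infty$ and then take the supremum over $x$. By (2) and (c), $\dim_{\mathrm A}^\theta F\ge\varphi(\theta)$.

**Upper bound.** The gap after $I_n$ is $(n!,(n+1)!)$, and it can lie in $[\theta t,t]$ only if $n+1\le1/\theta$ and $t\le n!/\theta$. So for all large $t$, the interval $[\theta t,t]$ meets at most one block. If it meets none, then $L(\theta t,t)=0$ by (4).

Otherwise, let $I_n$ be the block it meets, and write $[\theta t,t]\cap I_n=[u,v]$ and $x=v/n!$. By (4), $L(\theta t,t)=L(u,v)$. Since $u\ge\theta t\ge\theta v$, we have $g(u/n!)\ge g(\theta x)$. Hence (5) and (c) give

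$$
L(\theta t,t)\le n!\bigl(g(x)-g(\theta x)\bigr)+2d\le v(1-\theta)\varphi(\theta)+2d\le t(1-\theta)\varphi(\theta)+2d .
$$

By (2), $\dim_{\mathrm A}^\theta F\le\varphi(\theta)$. This completes the proof of the theorem. ∎

## 3. A complement: prescribing the Assouad dimension

Although it is not part of the classification, Rutar's construction can also prescribe the Assouad dimension; the details are partly left to the reader in [7]. The same can be done here.

For bounded $F$, the *Assouad dimension* $\dim_{\mathrm A}F$ is the infimum of those $s$ for which there is a $C$ with $N_r(F\cap B(z,R))\le C(R/r)^s$ for all $z\in F$ and $0<r\le R\le1$. By (1), it is the infimum of those $s$ for which $L(u,v)-s(v-u)$ is bounded above on $0\le u\le v$. Clearly $\dim_{\mathrm A}^\theta F\le\dim_{\mathrm A}F\le d$, so the range of $\alpha$ below is the largest possible.

**Proposition.** *If $\varphi$ satisfies* (b) *and $\sup\varphi\le\alpha\le d$, then there is $T\subset\mathbb N$ such that $F_T$ has Assouad spectrum $\varphi$ and Assouad dimension $\alpha$.*

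*Proof.* Construct $S$ as above from the function $g$ in (3), which is $\alpha$-Lipschitz. For odd $n\ge3$, let $J_n=[n!-n,\,n!]$. The intervals $I_n$ ($n$ even) and $J_n$ ($n$ odd) have disjoint interiors, and their lengths tend to infinity. Put

$$
T=S\cup\bigcup_{n\ge3\text{ odd}}\Bigl\{k\in\mathbb N:\ n!-n<k\le n!,\ \ \lfloor\alpha k/d\rfloor>\lfloor\alpha(k-1)/d\rfloor\Bigr\},
$$

and let $L$ now refer to $F_T$. The set $T$ still omits infinitely many positive integers, so (4) holds with $T$ in place of $S$. Estimate (5) is unchanged.

If $(n-1)!<t\le n!$, we have added at most $n^2=o(t)$ integers up to $t$. By (2) and (4), the spectrum of $F_T$ is still $\varphi$.

The telescoping argument for (5), applied to $u\mapsto\alpha u/d$, gives

$$
|L(u,v)-\alpha(v-u)|\le2d\qquad(u\le v\text{ in }J_n). \tag{6}
$$

Taking $[u,v]=J_n$ and letting $n\to\infty$ shows that $\dim_{\mathrm A}F_T\ge\alpha$.

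For the reverse inequality, fix $\varepsilon>0$. Only finitely many of the intervals $I_n,J_n$ are shorter than $1/\varepsilon$. So any interval $[u,v]$ meets at most $\varepsilon(v-u)+C_\varepsilon$ of them, where $C_\varepsilon$ depends only on $\varepsilon$. By (4), (5) and (6), each one contributes to $L(u,v)$ at most $2d$ plus $\alpha$ times the length of its intersection with $[u,v]$. Thus

$$
L(u,v)\le(\alpha+2d\varepsilon)(v-u)+2dC_\varepsilon .
$$

Hence $\dim_{\mathrm A}F_T\le\alpha+2d\varepsilon$ for every $\varepsilon>0$. ∎
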